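\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\SC}{\mathrm{SC}_{\mathrm{FO(ID)}}}
\newcommand{\SCinf}{\mathrm{SC}^{\infty}_{\mathrm{FO(ID)}}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cuts}{\mathcal{C}}
\newcommand{\Seq}{\mathcal{S}}
\newcommand{\defp}{\mathrm{def}}
\newcommand{\lfp}{\operatorname{lfp}}
\newcommand{\leqp}{\leq_{\mathrm{p}}}
\newcommand{\rul}{\leftarrow}

\title{Cut-Elimination for Non-Monotone Inductive Definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

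\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Background:}
The sequent calculus $\SC$ of Van den Eede and Denecker formalizes induction over definitions with negation. Its cuts are known to be eliminable on a fragment with positive definitions, and to be restrictable on a fragment with stratified definitions. For its infinitary counterpart, cut-elimination for total definitions was left open.

\noindent\textbf{Objectives:}
We determine which cuts are needed, with no assumption on the definitions or on their position in the sequent.

\noindent\textbf{Methods:}
We characterize provability with prescribed cut formulas and prescribed induction hypotheses by three-valued models, and we complete these models by means of stable models.

\noindent\textbf{Results:}
Every theorem of $\SC$ has a proof with at most one cut. The cut formula can be read off from the theorem, and no new induction hypotheses are needed. We characterize exactly the theorems that need no cut, and the definitions that admit cut-elimination. These definitions form a $\Pi^0_2$-complete set that includes all total definitions and all definitions without odd cycles. One additional rule makes the calculus Henkin complete on all sequents. In the infinitary calculus, too, one cut always suffices, and none is needed for total definitions.

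\noindent\textbf{Conclusions:}
Cut-elimination does not depend on positivity or stratification. For a single definition, it can fail only if the definition has no stable model in some context.
\end{abstract}

\section{Introduction}

\subsection{Cuts and Non-Monotone Inductive Definitions}

The logic FO(ID) \cite{DT} lets inductive definitions occur as formulas and puts no restriction on negation in their rules. Van den Eede and Denecker \cite{VD} equipped it with a sequent calculus $\SC$. The cut rule cannot be removed from this calculus: the sequent $\{P\rul\neg P\}\vdash$ is provable, but only with a cut.

Their analysis of cuts \cite[Section 8]{VD} concerns \emph{canonical} sequents $\Phi_1,\dots,\Phi_n,\Gamma\vdash\Delta$. Here $\Gamma$ and $\Delta$ are first-order, all rule bodies are quantifier-free and in negation normal form, and no predicate defined by $\Phi_i$ occurs in an earlier $\Phi_j$. They prove two theorems about such sequents. If the bodies contain no negation, cuts can be eliminated. If the definitions are stratified, cuts can be restricted to \emph{elementary} ones, on formulas $\forall\bar y:Q(\bar y)\lor\neg Q(\bar y)$ with $Q$ occurring negatively in a body. They ask whether the second theorem holds without stratification, and whether it can be strengthened to cut-elimination, for instance for normalized definitions. We answer both questions affirmatively, as special cases of results about arbitrary sequents.

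\subsection{A Three-Valued Analysis of Cuts}

A failed search for a cut-free proof yields a three-valued countermodel. To show that cuts are unnecessary, one has to turn it into a two-valued countermodel. We do so by adding the true defined atoms to the definition as facts and passing to a stable model. Such a model exists once the predicates that are already two-valued break every odd cycle of the definition.

A second observation makes the analysis exact. As soon as a defined atom stands in the antecedent, the induction rule can imitate a cut on $A$, by using $A\lor\neg A$ as induction hypothesis. So the only countermodels that separate cut-free provability from provability are those in which no defined atom is true. Their existence can be tested in first-order logic.

\subsection{Related Work}

Brotherston and Simpson \cite{BS} proved cut-elimination for positive definitions, for a finitary and for an infinitary calculus. The results of \cite{VD} build on their proof. Van den Eede \cite{V} extended the infinitary calculus to a calculus $\SCinf$ for FO(ID). He proved cut-elimination for positive definitions and cut-restriction for stratified ones, and left open whether cut-elimination holds for stratified or even total definitions \cite[Section 7]{V}. For cyclic proofs, cut-elimination already fails for positive definitions \cite{OBT}. Intuitionistic calculi with induction are treated by other methods, under stratification conditions \cite{TM,Gue}.

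Our tools have the following origins. Three-valued semantics for cut-free proofs goes back to Sch\"utte \cite{Sch}. Lahav and Avron \cite{LA} develop it for prescribed sets of cut formulas, and J\"ager and St\"ark \cite{JS} use related three-valued methods for logic programs. Keeping the induction hypotheses of a proof fixed is in the spirit of free-cut elimination \cite{Buss}. Benzm\"uller, Brown and Kohlhase \cite{BBK} observed that induction axioms simulate cuts in higher-order logic. The role of odd cycles in the existence of models is classical \cite{Kun,Dung,Fages,PY}, and so is the splitting of programs \cite{LT}.

\subsection{Contributions}

\begin{itemize}
\item \emph{Cut-restriction for all sequents} (Theorem~\ref{thm:restriction}). One cut suffices, and so do cuts on atoms. They need only involve predicates that have several definitions, together with a set of predicates meeting all odd cycles. The induction hypotheses are instances of those in the given proof. The condition on odd cycles is optimal for every dependency graph (Proposition~\ref{prop:sharp}).
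\item \emph{An exact criterion for cut-elimination} (Theorem~\ref{thm:exact}), both for individual sequents and for definitions. It gives cut-elimination for all total definitions (Theorem~\ref{thm:total}). The property is $\Pi^0_2$-complete (Theorem~\ref{thm:complexity}).
\item \emph{Henkin completeness for all sequents}, after adding a right rule for definitions (Theorem~\ref{thm:henkin}).
\item \emph{Cut-elimination in $\SCinf$ for all total definitions}, which answers the question of \cite{V}, and cut-restriction in $\SCinf$ for all definitions (Theorem~\ref{thm:infinitary}).
\end{itemize}

\subsection{Overview}

Section~\ref{sec:foid} recalls the logic and the calculus. Section~\ref{sec:models} introduces the three-valued models. Sections~\ref{sec:restriction} and~\ref{sec:elimination} treat cut-restriction and cut-elimination. Sections~\ref{sec:henkin} and~\ref{sec:infinitary} apply the method to Henkin completeness and to the infinitary calculus. Section~\ref{sec:conclusion} concludes, and the appendix proves two known facts on stable models in the form we need.

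\section{FO(ID)}\label{sec:foid}

\subsection{Syntax}

We fix a countable vocabulary with infinitely many object symbols and infinitely many predicate symbols of each arity. Object symbols serve both as variables and as constants. FO-formulas are built from atoms $P(\bar t)$, $t=s$, $\top$, $\bot$ with $\neg,\land,\lor,\Rightarrow,\Leftrightarrow,\forall,\exists$. We identify expressions that differ only in the names of bound symbols. Substitutions are simultaneous and avoid capture. Whenever we refer to positive or negative occurrences, $\Rightarrow$ and $\Leftrightarrow$ are first unwound in terms of $\neg,\land,\lor$.

A \emph{rule} has the form $\forall\bar y:Q(\bar s)\rul\psi$, with \emph{head} $Q(\bar s)$ and an FO-formula $\psi$ as \emph{body}. Its \emph{instances} arise by dropping $\forall \bar y$ and substituting terms for $\bar y$. A \emph{definition} $\Phi$ is a finite set of rules, and $\defp(\Phi)$ is the set of predicates in their heads. \emph{Formulas} are built like FO-formulas, with definitions as additional atomic components.

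The \emph{dependency graph} of a set of rules has the defined predicates as vertices. It has a positive (negative) edge from $P$ to $Q$ if $Q$ occurs positively (negatively) in the body of a rule for $P$. A directed cycle is \emph{odd} if it has an odd number of negative edges. A definition is \emph{stratified} if no cycle has a negative edge. It is \emph{propositional} if it is built from propositional symbols, $\top$, $\bot$ and connectives only.

\subsection{Semantics}

A \emph{three-valued structure} $\A$ interprets function symbols and equality as usual, and makes each atom $P(\bar a)$ over its domain true, false or unknown. FO-formulas are evaluated by the strong Kleene tables. True and false are the \emph{definite} values. We write $\A\leqp\A'$ if $\A'$ results from $\A$ by giving definite values to some unknown atoms. This preserves the definite values of formulas.

Let $\A^l$ and $\A^u$ be the two-valued structures obtained by making all unknown atoms false and true, respectively. Write $(K,I)\models\varphi$ if $\varphi$ holds when positive occurrences of predicates are read in $K$ and negative ones in $I$. This relation is monotone in $K$ and antimonotone in $I$. By induction on $\varphi$,
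\begin{equation}\label{eq:pairs}
\varphi\text{ is true in }\A\iff(\A^l,\A^u)\models\varphi,
\qquad
\varphi\text{ is false in }\A\iff(\A^u,\A^l)\not\models\varphi .
\end{equation}

A \emph{context} for $\Phi$ is a two-valued structure for the symbols outside $\defp(\Phi)$. Given a context, we identify its two-valued expansions with sets of atoms over $\defp(\Phi)$. Let $C_\Phi(K,I)$ be the set of heads of rules of $\Phi$, under all assignments to their variables for which $(K,I)$ satisfies the body. A \emph{pre-fixpoint} of $C_\Phi(\cdot,I)$ is a set $K$ with $C_\Phi(K,I)\subseteq K$. The least pre-fixpoint is also the least fixpoint, and $I$ is a \emph{stable model} if $I=\lfp C_\Phi(\cdot,I)$.

The \emph{well-founded model} $W$ of $\Phi$ in the context is the least precise three-valued expansion with
\begin{equation}\label{eq:wf}
W^l=\lfp C_\Phi(\cdot,W^u),\qquad W^u=\lfp C_\Phi(\cdot,W^l);
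\end{equation}
see \cite{DT} and \cite[Section 5.1]{VD}. The definition is \emph{total in the context} if $W$ is two-valued, in which case $W$ is stable. It is \emph{total} if it is total in every context. Under the well-founded semantics, a two-valued structure satisfies $\Phi$ if it is the well-founded model of $\Phi$ in its own context.

\begin{lemma}\label{lem:stable}
\begin{enumerate}
\item Suppose that no predicate of $\defp(\Phi_2)$ occurs in $\Phi_1$. A structure that is a stable model of both $\Phi_1$ and $\Phi_2$ is a stable model of $\Phi_1\cup\Phi_2$.
\item A definition without odd cycles has a stable model in every context.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:stable}.
\end{proof}

\subsection{The Sequent Calculus}

A \emph{sequent} $\Gamma\vdash\Delta$ consists of two finite sets of formulas, and commas denote unions. In particular, the principal formula of an inference may also be a side formula. A sequent is \emph{regular} if it has the form $\Phi_1,\dots,\Phi_n,\Gamma\vdash\Delta$ with $\Gamma,\Delta$ first-order.

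The axioms of $\SC$ are the sequents with $\Gamma\cap\Delta\neq\emptyset$, $\bot\in\Gamma$, $\top\in\Delta$, or some $t=t$ in $\Delta$. The calculus has weakening, substitution, and the usual classical left and right rules for quantifiers and connectives, the latter in their invertible form. Its remaining rules are
\begin{gather*}
\frac{\Gamma\vdash\varphi,\Delta\qquad\Gamma,\varphi\vdash\Delta}{\Gamma\vdash\Delta}\ \text{(cut)}
\qquad
\frac{\Gamma[s/x,t/y]\vdash\Delta[s/x,t/y]}{\Gamma[t/x,s/y],t=s\vdash\Delta[t/x,s/y]}\ \text{($=$L)}
\\[2mm]
\frac{\Phi,\Gamma\vdash\psi,\Delta}{\Phi,\Gamma\vdash Q(\bar s),\Delta}\ \text{(def R)}
\qquad
\frac{\text{minor premises}\qquad\Phi,\Gamma,\eta_P(\bar t)\vdash\Delta}{\Phi,\Gamma,P(\bar t)\vdash\Delta}\ \text{(def L)}.
\end{gather*}
In (def R), $Q(\bar s)\rul\psi$ is an instance of a rule of $\Phi$. In (def L), one chooses a set $\Pi\subseteq\defp(\Phi)$ containing $P$ and, for each $Q\in\Pi$, an \emph{induction hypothesis} $\eta_Q=\{\bar z\mid\chi\}$ with $\chi$ first-order. We write $\eta_Q(\bar s)$ for $\chi[\bar s/\bar z]$, and call $\eta=(\eta_Q)_{Q\in\Pi}$ the \emph{template} of the inference. Each rule $\forall\bar y:Q(\bar s)\rul\psi$ of $\Phi$ with $Q\in\Pi$ contributes the minor premise
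\[
\Phi,\Gamma,\psi[\eta]\vdash\eta_Q(\bar s),\Delta ,
\]
where $\psi[\eta]$ results from $\psi$ by replacing each positive occurrence of an atom $R(\bar u)$ with $R\in\Pi$ by $\eta_R(\bar u)$. Eigenvariables, including $\bar y$, must not occur freely in the conclusion or in the template.\footnote{The side conditions printed in \cite{VD} do not mention the principal formula or the template. We use the usual form of the condition, which soundness requires.}

\section{Three-Valued Models}\label{sec:models}

In this section, all structures interpret the whole vocabulary and are \emph{domain-closed}: every element is the value of a term. In particular, they are countable. Given such a structure, we call $\varphi[t/x]$ and $\varphi[s/x]$ \emph{variants} if $t$ and $s$ have the same value, and we close this relation under transitivity.

An \emph{interpretation} is a pair $(\A,\D)$ of a three-valued structure and a set of definitions closed under variants. A definition is true if it belongs to $\D$, and false otherwise. Other formulas are evaluated as before, with quantifiers ranging over terms. Variants then have the same value. The interpretation \emph{refutes} $\Gamma\vdash\Delta$ if all formulas in $\Gamma$ are true and all formulas in $\Delta$ are false.

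Let $\T$ be a set of templates and $\Cuts$ a set of formulas, both closed under substitution of terms for free object symbols. A \emph{$(\T,\Cuts)$-proof} is a proof whose templates lie in $\T$ and whose cut formulas lie in $\Cuts$.

\begin{definition}\label{def:model}
An instance $Q(\bar s)\rul\psi$ \emph{violates} a template $\eta=(\eta_R)_{R\in\Pi}$ if $Q\in\Pi$, $\psi[\eta]$ is true and $\eta_Q(\bar s)$ is false. An interpretation $(\A,\D)$ is a \emph{$\T$-model} if every $\Phi\in\D$ satisfies the following conditions.
\begin{itemize}
\item[(R)] Every instance of a rule of $\Phi$ with a false head has a false body.
\item[(L)] Let $\eta\in\T$ have predicate set $\Pi\subseteq\defp(\Phi)$, and suppose that no instance of a rule of $\Phi$ violates $\eta$. Then $\eta_P(\bar t)$ is true whenever $P\in\Pi$ and $P(\bar t)$ is true.
\end{itemize}
A \emph{$\T$-countermodel} of a sequent is a $\T$-model that refutes it. We omit $\T$ when it contains all templates.
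\end{definition}

\begin{theorem}[Soundness and completeness]\label{thm:models}
A sequent has a $(\T,\Cuts)$-proof iff it has no $\T$-countermodel in which all formulas of $\Cuts$ have definite values.
\end{theorem}

\begin{proof}
Fix a $\T$-model in which the formulas of $\Cuts$ are definite. It refutes no substitution instance of an axiom. For soundness, it thus suffices to check that if it refutes the conclusion of an inference under a substitution $\theta$, then it refutes some premise under some substitution.

\textbf{Case}: structural and logical rules. Weakening and substitution are immediate. For (cut), the formula $\varphi\theta$ is definite. The rules for connectives mirror the Kleene tables, and ($\forall$L) and ($\exists$R) are clear. For ($\exists$L) and ($\forall$R), let $\theta$ send the eigenvariable to a witnessing term. For ($=$L), variants have the same value.

\textbf{Case}: (def R). Apply (R) to $\Phi\theta\in\D$.

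\textbf{Case}: (def L). Apply (L) to $\Phi\theta$ and $\eta\theta\in\T$. If no instance violates $\eta\theta$, the last premise is refuted under $\theta$. Otherwise, let $\theta$ send the eigenvariables $\bar y$ to the terms of a violating instance. Then the corresponding minor premise is refuted.

\smallskip
For completeness, suppose that $\Gamma_0\vdash\Delta_0$ has no $(\T,\Cuts)$-proof. A \emph{task} is one of the following backward inferences, in which all formulas of the conclusion are retained and eigenvariables are chosen fresh:
\begin{itemize}
\item the rule for a given compound formula on a given side, with a given term in the case of ($\forall$L) and ($\exists$R);
\item ($=$L) for a given equation $t=s$, adding $\varphi[s/x]$ to a given side that contains $\varphi[t/x]$, or vice versa;
\item (def R) for a given definition and rule instance;
\item (def L) for a given definition, atom and template in $\T$;
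\item (cut) on a given formula of $\Cuts$.
\end{itemize}
List the countably many tasks so that each occurs infinitely often. If the $i$-th task applies to $\Gamma_i\vdash\Delta_i$, let $\Gamma_{i+1}\vdash\Delta_{i+1}$ be one of its premises that has no $(\T,\Cuts)$-proof. Otherwise leave the sequent unchanged. The sequents increase, and none is an axiom. Their unions $\Gamma_\omega,\Delta_\omega$ are therefore disjoint. They are also \emph{saturated}: for every task that applies at some stage, they contain the auxiliary formulas of one of its premises, on the appropriate sides.

Let $\sim$ be the least congruence on terms with $t\sim s$ for every equation $t=s$ in $\Gamma_\omega$. Consider the pairs $(t,s)$ such that replacing $\varphi[t/x]$ by $\varphi[s/x]$ never affects membership in $\Gamma_\omega$ or in $\Delta_\omega$. They form a congruence, which contains the equations of $\Gamma_\omega$ by saturation. So membership is invariant under $\sim$.

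Let $\A$ be the structure of terms modulo $\sim$ in which $P(\bar t)$ is true if it lies in $\Gamma_\omega$, false if it lies in $\Delta_\omega$, and unknown otherwise. Let $\D$ be the set of definitions in $\Gamma_\omega$. We claim that all formulas of $\Gamma_\omega$ are true and all formulas of $\Delta_\omega$ are false. If $t=s$ lies in $\Delta_\omega$, then $t\not\sim s$, since otherwise $t=t$ would lie in $\Delta_\omega$. The other atomic cases, including definitions, hold by construction. Compound formulas follow by induction, using saturation.

By the claim, saturation under (def R) gives (R), saturation under (def L) gives (L), and saturation under (cut) makes the formulas of $\Cuts$ definite. So $(\A,\D)$ is the required countermodel.
\end{proof}

In particular, a sequent is provable iff it has no two-valued countermodel. We record three simple properties of models.

\begin{lemma}\label{lem:basic}
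Let $(\A,\D)$ be a $\T$-model.
\begin{enumerate}
\item If $\A\leqp\A'$, and the two agree on all predicates defined by members of $\D$, then $(\A',\D)$ is a $\T$-model. It refutes every sequent that $(\A,\D)$ refutes.
\item Suppose that $(\A,\D)$ refutes $\Seq$. Call a definition \emph{relevant} if it is a variant of a definition occurring in $\Seq$, after terms have been substituted for the symbols bound by surrounding quantifiers. Removing all other definitions from $\D$ leaves a $\T$-countermodel of $\Seq$, which we call \emph{trimmed}.
\item Suppose that $\A=I$ is two-valued, $\T$ contains all templates and $\Phi\in\D$. Then $I$ is the least FO-definable pre-fixpoint of $C_\Phi(\cdot,I)$. If the domain is finite or $\Phi$ is propositional, then $I$ is a stable model of $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Definite values persist, and so do violations. No new defined atom becomes true or false.

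(b) The evaluation of $\Seq$ consults only relevant definitions.

(c) Condition (R) says that $C_\Phi(I,I)\subseteq I$. A template that defines a pre-fixpoint $K$ is violated by no instance, so (L) gives $I\subseteq K$. In the two special cases, every $K$ is definable.
\end{proof}

\section{Cut-Restriction}\label{sec:restriction}

The \emph{dependency graph of a sequent} is that of all rules occurring anywhere in it. A predicate is \emph{shared} if it is defined by two different definitions in the sequent, or by a definition with a free object symbol that is bound by a surrounding quantifier.

\begin{example}\label{ex:shared}
The sequent $\{P\rul A\},\{P\rul B\},A\vdash B$ is provable with a cut on the shared predicate $P$ \cite[Section 8]{VD}. Making $A$ true, $B$ false and $P$ unknown gives a countermodel, so there is no cut-free proof. The same happens for $\forall x:\{P\rul A(x)\},\ A(a)\vdash A(b)$.
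\end{example}

\begin{definition}
A \emph{cut set} for a sequent is a set $F$ of predicates defined in it that contains all shared predicates and meets every odd cycle of the dependency graph. We put
\[
\varepsilon_F\ :=\ \bigwedge_{P\in F}\big(\forall\bar y:P(\bar y)\lor\neg P(\bar y)\big).
\]
\end{definition}

Every sequent has a cut set, namely the set of all predicates defined in it. The next lemma is the central step. It decides unknown atoms while preserving (L), although the templates may themselves mention these atoms.

\begin{lemma}[Completion]\label{lem:completion}
Let $(\A,\D)$ be a $\T$-model, and let $\Psi$ be a definition such that $\A$ is two-valued outside $X:=\defp(\Psi)$. Suppose that each $P\in X$ is defined by some member of $\D$, and that every member of $\D$ defining $P$ has the same rules for $P$ as $\Psi$, up to variants. In the context given by $\A$, suppose that
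\begin{equation}\label{eq:stableover}
I\text{ is the least set }K\supseteq\A^l\text{ with }C_\Psi(K,I)\subseteq K .
\end{equation}
Then $\A\leqp I$, and $(I,\D)$ is a two-valued $\T$-model.
\end{lemma}

\begin{proof}
By (R) and \eqref{eq:pairs}, we have $C_\Psi(\A^u,\A^l)\subseteq\A^u$. Since $\A^l\subseteq I$, antimonotonicity gives $C_\Psi(\A^u,I)\subseteq\A^u$. Hence $I\subseteq\A^u$ by \eqref{eq:stableover}, and so $\A\leqp I$. Now fix $\Phi\in\D$.

\textbf{Condition (R).} Take an instance whose head is false in $I$. If its predicate lies in $X$, the body is false because $C_\Psi(I,I)\subseteq I$. Otherwise the head is false in $\A$, so the body is false in $\A$ and hence in $I$.

\textbf{Condition (L).} Let $\eta\in\T$ have predicate set $\Pi\subseteq\defp(\Phi)$, and suppose that no instance violates $\eta$ in $I$. Then none violates it in $\A$. By (L) for $\A$,
\begin{equation}\label{eq:old}
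I\models\eta_P(\bar t)\quad\text{whenever }P\in\Pi\text{ and }P(\bar t)\text{ is true in }\A .
\end{equation}
This settles all $P\in\Pi\setminus X$. For the others, let $K$ consist of the atoms $P(\bar t)$ over $X$ that are true in $I$ and satisfy $P\notin\Pi$ or $I\models\eta_P(\bar t)$. By \eqref{eq:old}, $\A^l\subseteq K$.

Let $Q(\bar s)\rul\psi$ be an instance of a rule of $\Psi$ with $(K,I)\models\psi$. Its head lies in $I$, since $K\subseteq I$. Suppose that $Q\in\Pi$. Then the instance is a variant of an instance of a rule of $\Phi$. Every atom over $\Pi$ that is true in the expansion $K$ satisfies its induction hypothesis in $I$, by the definition of $K$ and by \eqref{eq:old}. So monotonicity gives $I\models\psi[\eta]$. As there is no violation, $I\models\eta_Q(\bar s)$.

Thus $C_\Psi(K,I)\subseteq K$. By \eqref{eq:stableover}, $I\subseteq K$, which is (L).
\end{proof}

\begin{theorem}[Cut-restriction]\label{thm:restriction}
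Let $\Seq$ be any provable sequent, and let $F$ be a cut set for it. Then $\Seq$ has
\begin{enumerate}
\item a proof in which all cuts are on atoms $P(\bar t)$ with $P\in F$;
\item a proof with a single cut, which is its last inference and is on $\varepsilon_F$;
\item a proof with $|F|$ cuts, one on each conjunct of $\varepsilon_F$.
\end{enumerate}
In each case, the templates can be taken to be substitution instances of those in any given proof of $\Seq$.
\end{theorem}

\begin{proof}
Let $\T$ consist of the substitution instances of the templates in the given proof. We claim that $\Seq$ has no $\T$-countermodel that is two-valued on $F$.

Suppose that $(\A,\D)$ is one. We may assume that it is trimmed. Let $X$ be the set of predicates outside $F$ that are defined by members of $\D$. By Lemma~\ref{lem:basic}(a), we may assume that $\A$ is two-valued outside $X$. Let $\Psi$ consist of the rules in $\Seq$ whose head predicate lies in $X$. No predicate of $X$ is shared, so $\Psi$ meets the assumptions on $\D$ in Lemma~\ref{lem:completion}.

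For each $P\in X$, add to $\Psi$ a rule $\forall\bar y:P(\bar y)\rul P^*(\bar y)$, where $P^*$ is an auxiliary symbol interpreted as $P$ is in $\A^l$. The resulting definition has no odd cycle, because $F$ meets all odd cycles of $\Seq$. By Lemma~\ref{lem:stable}(b), it has a stable model $I$, and this says exactly that \eqref{eq:stableover} holds. By Lemma~\ref{lem:completion}, $(I,\D)$ is a two-valued $\T$-countermodel of $\Seq$. This contradicts Theorem~\ref{thm:models} applied to the given proof, and the claim follows.

Part (a) now follows from Theorem~\ref{thm:models}, with $\Cuts$ the set of atoms over $F$. For (b), write $\Seq$ as $\Gamma\vdash\Delta$. A $\T$-countermodel of $\Gamma,\varepsilon_F\vdash\Delta$ would refute $\Seq$ and be two-valued on $F$. So this sequent has a $(\T,\emptyset)$-proof. The sequent $\Gamma\vdash\varepsilon_F,\Delta$ is provable by logical rules alone, and one cut joins the two proofs. Part (c) follows in the same way, with the conjuncts added separately.
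\end{proof}

\begin{corollary}\label{cor:restriction}
\begin{enumerate}
\item A provable sequent without shared predicates and without odd cycles is cut-free provable, with no new templates. This includes all canonical sequents with stratified definitions.
\item A provable regular sequent whose definitions define pairwise disjoint sets of predicates is provable with elementary cuts only.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take $F=\emptyset$ in Theorem~\ref{thm:restriction}(a). In a canonical sequent, no predicate is shared and every cycle lies within one definition. For (b), the defined predicates that occur negatively in some body form a cut set, since every odd cycle has a negative edge. Apply Theorem~\ref{thm:restriction}(c).
\end{proof}

\begin{example}
For $\Phi=\{P\rul A,\ P\rul\neg A\}$, it is stated in \cite[Section 8]{VD} that $\Phi\vdash P$ has no cut-free proof, which would contradict Corollary~\ref{cor:restriction}(a). That argument overlooks that the principal formula of (def R) may be a side formula as well. From the axiom $\Phi,A\vdash A$ we obtain $\Phi\vdash A,\neg A$. One application of (def R) gives $\Phi\vdash A,P$, and a second gives $\Phi\vdash P$. The completeness proof in \cite{VD} relies on the same retention of principal formulas.
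\end{example}

Example~\ref{ex:shared} shows that shared predicates cannot in general be left out of a cut set. The condition on odd cycles cannot be weakened either, for any dependency graph. The construction resembles the one used for structural totality in \cite{PY}.

\begin{proposition}\label{prop:sharp}
Let $G$ be a finite directed graph with signed edges, and let $Z$ be an odd cycle of $G$. There is a propositional definition $\Phi$ with dependency graph $G$ such that $\Phi\vdash$ is provable, and every proof of it has a cut formula containing a predicate of $Z$.
\end{proposition}

\begin{proof}
Give every vertex $P$ the rule $P\rul\bot$. For an edge from $P$ to $Q$, let $\lambda$ be $Q$ or $\neg Q$ according to its sign. Add $P\rul\lambda$ if the edge lies on $Z$, and $P\rul\bot\land\lambda$ otherwise. A stable model would satisfy $P\Leftrightarrow\lambda$ for every edge of $Z$, which is impossible as $Z$ is odd. So $\Phi\vdash$ is provable, by Lemma~\ref{lem:basic}(c) and Theorem~\ref{thm:models}.

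Now make the vertices of $Z$ unknown and all other predicates false, and let $\D=\{\Phi\}$. This is a countermodel in which every formula without predicates of $Z$ is definite. Apply Theorem~\ref{thm:models} again.
\end{proof}

\section{Cut-Elimination}\label{sec:elimination}

So far we have kept the templates fixed. Allowing new ones removes further cuts, and leads to an exact criterion.

\begin{definition}
An interpretation $(\A,\D)$ is \emph{dormant} if every member of $\D$ satisfies (R), and no atom whose predicate is defined by a member of $\D$ is true.
\end{definition}

A dormant interpretation satisfies (L) vacuously, so it is a model.

\begin{lemma}\label{lem:dichotomy}
Every model is dormant or two-valued.
\end{lemma}

\begin{proof}
Suppose that $P(\bar t)$ is true and that $P$ is defined by a member of $\D$. Let $A$ be any atom, and take the template with $\Pi=\{P\}$ and $\eta_P=\{\bar z\mid A\lor\neg A\}$, where $\bar z$ does not occur in $A$. Since $A\lor\neg A$ is never false, no instance violates this template. By (L), $A\lor\neg A$ is true, so $A$ is definite.
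\end{proof}

Fix definitions $\Phi_1,\dots,\Phi_n$, and let $X$ be the set of all predicates they define. We say that these definitions \emph{admit cut-elimination} if every provable regular sequent $\Phi_1,\dots,\Phi_n,\Gamma\vdash\Delta$ is cut-free provable. For an FO-formula $\chi$, let $\chi^\circ$ result from replacing all negative occurrences of atoms over $X$ by $\bot$. Let $M$ be the finite FO-theory that contains $\forall\bar y:\psi^\circ\Rightarrow Q(\bar s)$ for each rule $\forall\bar y:Q(\bar s)\rul\psi$ of the $\Phi_i$.

\begin{theorem}[Exact criterion]\label{thm:exact}
\begin{enumerate}
\item An arbitrary sequent is cut-free provable iff it is provable and has no dormant countermodel.
\item A regular sequent $\Phi_1,\dots,\Phi_n,\Gamma\vdash\Delta$ is cut-free provable iff it is provable and $M\models(\bigwedge\Gamma\Rightarrow\bigvee\Delta)^\circ$ in first-order logic.
\item The definitions $\Phi_1,\dots,\Phi_n$ admit cut-elimination iff $M\models\chi$ for every FO-formula $\chi$ without negative occurrences of predicates in $X$ such that $\Phi_1,\dots,\Phi_n\vdash\chi$ is provable.
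\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Theorem~\ref{thm:models}, cut-free provability means having no countermodel, and provability means having no two-valued one. Apply Lemma~\ref{lem:dichotomy}.

(b) Put $\gamma:=\bigwedge\Gamma\Rightarrow\bigvee\Delta$. Consider a structure $\A$ that is two-valued outside $X$ and has no true atom over $X$. By \eqref{eq:pairs}, an FO-formula $\chi$ is false in $\A$ iff $\A^u\not\models\chi^\circ$. So the $\Phi_i$ satisfy (R) iff $\A^u\models M$, and $\A$ refutes $\Gamma\vdash\Delta$ iff $\A^u\not\models\gamma^\circ$.

A dormant countermodel can be brought into this form by Lemma~\ref{lem:basic}(b) and (a). It then shows that $M\not\models\gamma^\circ$. Conversely, suppose that $M\not\models\gamma^\circ$. By the L\"owenheim--Skolem theorem there is a countable $J\models M$ with $J\not\models\gamma^\circ$. Reinterpreting unused object symbols makes $J$ domain-closed. Turn the true atoms over $X$ into unknown ones, and let $\D$ consist of the variants of the $\Phi_i$. This is a dormant countermodel. Now apply (a).

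(c) Necessity follows from (b), since $\chi^\circ$ is equivalent to $\chi$ for the formulas in question. For sufficiency, let $\Phi_1,\dots,\Phi_n,\Gamma\vdash\Delta$ be provable. By monotonicity, $\gamma$ implies $\gamma^\circ$ in every two-valued structure. So $\Phi_1,\dots,\Phi_n\vdash\gamma^\circ$ has no two-valued countermodel and is provable. Since $\gamma^\circ$ has no negative occurrences of predicates in $X$, we get $M\models\gamma^\circ$, and (b) applies.
\end{proof}

\begin{theorem}[Cut-elimination]\label{thm:total}
Let $\Phi_1,\dots,\Phi_n,\Gamma\vdash\Delta$ be a provable regular sequent in which the sets $\defp(\Phi_i)$ are pairwise disjoint. Suppose that $\Psi:=\Phi_1\cup\dots\cup\Phi_n$ has a stable model in every countable context that satisfies those formulas of $\Gamma$ that contain no predicate of $\defp(\Psi)$. Then the sequent is cut-free provable.

In particular, total definitions $\Phi_1,\dots,\Phi_n$ admit cut-elimination if no predicate defined by one of them occurs in an earlier one.
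\end{theorem}

\begin{proof}
Suppose that there is a dormant countermodel $(\A,\D)$. By Lemma~\ref{lem:basic}, we may assume that $\D$ consists of the variants of the $\Phi_i$, and that $\A$ is two-valued outside $\defp(\Psi)$. The context given by $\A$ satisfies the formulas in question, so $\Psi$ has a stable model $I$ in it. No atom over $\defp(\Psi)$ is true in $\A$, so $I$ satisfies \eqref{eq:stableover}. By Lemma~\ref{lem:completion}, $(I,\D)$ is a two-valued countermodel, contradicting provability. Theorem~\ref{thm:exact}(a) gives the first claim.

For the second, expand any context successively by the well-founded models of $\Phi_1,\dots,\Phi_n$. The result is a stable model of $\Psi$ by Lemma~\ref{lem:stable}(a).
\end{proof}

\begin{example}
Consider the non-stratified definition
\[
\left\{\begin{array}{ll}
N(0)\rul\top, & \forall x:N(S(x))\rul N(x),\\
E(0)\rul\top, & \forall x:E(S(x))\rul N(x)\land\neg E(x)
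\end{array}\right\}.
\]
If $S$ is injective and $0$ is not a successor, then the numerals and the even numerals form a stable model. So every provable regular sequent with this definition and these two axioms in its antecedent is cut-free provable. Totality is not necessary for cut-elimination: $\{P\rul\neg Q,\ Q\rul\neg P\}$ is non-total and has no odd cycle.
\end{example}

Unlike Theorem~\ref{thm:restriction}, Theorem~\ref{thm:total} may need new templates, which can conceal cuts as in Lemma~\ref{lem:dichotomy}. The next example shows that new templates are unavoidable.

\begin{example}
The definition $\Phi=\{Q\rul Q,\ P\rul\neg P\land Q\}$ is total. Let $\T$ contain only the template with $\Pi=\{P\}$ and $\eta_P=\bot$. In a two-valued $\T$-countermodel of $\Phi,Q\vdash$, condition (R) would make $P$ true and (L) would then make $\bot$ true. So the sequent has a proof with this template. It has no cut-free proof with this template alone, since making $Q$ true and $P$ unknown gives a $\T$-countermodel.
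\end{example}

On finite contexts, Theorem~\ref{thm:total} has a converse. In general, the criterion of Theorem~\ref{thm:exact}(c) cannot be replaced by one of lower logical complexity.

\begin{theorem}\label{thm:complexity}
\begin{enumerate}
\item A definition that admits cut-elimination has a stable model in every finite context. A propositional definition admits cut-elimination iff it has a stable model in every context.
\item The set of definitions that admit cut-elimination is $\Pi^0_2$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose that $\Phi$ has no stable model in some finite context. Let $\delta$ be an FO-formula without defined predicates that describes this context, restricted to the symbols of $\Phi$, up to isomorphism. By Lemma~\ref{lem:basic}(c), the sequent $\Phi,\delta\vdash$ has no two-valued countermodel, so it is provable. Making all defined atoms unknown gives a dormant countermodel, so it is not cut-free provable. For propositional definitions the domain plays no role, and Theorem~\ref{thm:total} gives the other direction.

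(b) Provability and cut-free provability are recursively enumerable, so the set is $\Pi^0_2$. For hardness, let $\mathsf{Q}$ be the conjunction of the axioms of Robinson arithmetic. Given a $\Sigma_1$-formula $\rho(x)$, put
\[
\Phi_\rho:=\big\{\,N(0)\rul\top,\quad\forall x:N(S(x))\rul N(x),\quad
L\rul\neg L\land\mathsf{Q}\land\exists x:(N(x)\land\neg\rho(x))\,\big\}.
\]
Deciding whether $\mathbb{N}\models\forall x:\rho(x)$ is $\Pi^0_2$-complete. We show that this holds iff $\Phi_\rho$ admits cut-elimination.

\textbf{Case}: $\mathbb{N}\models\forall x:\rho(x)$. In any context, interpret $N$ by the values of the numerals and make $L$ false. Either $\mathsf{Q}$ fails, or all numerals satisfy $\rho$, because $\mathsf{Q}$ proves all true $\Sigma_1$-sentences. So the body of the last rule is false and we have a stable model. Theorem~\ref{thm:total} applies.

\textbf{Case}: $\mathbb{N}\models\neg\rho(\underline{k})$ for some numeral $\underline{k}$. Consider the sequent $\Phi_\rho,\mathsf{Q},\neg\rho(\underline{k})\vdash$. In a two-valued countermodel, (R) would give $N(\underline{k})$, so the last body would be equivalent to $\neg L$. Then (R) would make $L$ true, and (L) with $\Pi=\{L\}$ and $\eta_L=\bot$ would make $\bot$ true. So the sequent is provable. The structure $\mathbb{N}$ with all defined atoms unknown gives a dormant countermodel, so there is no cut-free proof.
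\end{proof}

\section{Henkin Completeness}\label{sec:henkin}

A \emph{Henkin structure} $(I,\mathcal{H})$ is a two-valued structure together with a class of relations that contains the interpretations of all predicates and is closed under the first-order operations. It satisfies $\Phi$ if $I$ is the least pre-fixpoint of $C_\Phi(\cdot,I)$ among those whose relations lie in $\mathcal{H}$. We use two facts from \cite[Sections 5.2 and 6]{VD}: the FO-definable relations of a domain-closed structure form such a class, and every rule of $\SC$ preserves validity in all Henkin structures.

Henkin completeness is proved in \cite{VD} for regular sequents. It fails in general: $P\vdash\{P\rul\top\}$ is valid, but has a two-valued countermodel with $\D=\emptyset$. One rule closes the gap. Given fresh predicate symbols $\bar G=(G_P)_{P\in\defp(\Phi)}$, viewed as a template, let $\sigma_\Phi(\bar G)$ be the formula
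\[
\bigwedge\forall\bar y\,\big(\psi\Rightarrow Q(\bar s)\big)\ \land\
\Big(\bigwedge\forall\bar y\,\big(\psi[\bar G]\Rightarrow G_Q(\bar s)\big)
\Rightarrow\bigwedge_{P\in\defp(\Phi)}\forall\bar x\,\big(P(\bar x)\Rightarrow G_P(\bar x)\big)\Big),
\]
where the first two conjunctions range over the rules $\forall\bar y:Q(\bar s)\rul\psi$ of $\Phi$. Then $(I,\mathcal{H})$ satisfies $\Phi$ iff $\sigma_\Phi(\bar G)$ holds for all values of $\bar G$ in $\mathcal{H}$. The new rule is
\[
\frac{\Gamma\vdash\sigma_\Phi(\bar G),\Delta}{\Gamma\vdash\Phi,\Delta}\ \text{(def I)},
\qquad\bar G\text{ not occurring in the conclusion.}
\]
It is meant for the Henkin and stable semantics, and is not sound for the well-founded semantics.

\begin{theorem}[Henkin completeness]\label{thm:henkin}
An arbitrary sequent $\Gamma\vdash\Delta$ is Henkin valid iff it is provable in $\SC$ extended with \textup{(def I)}, and then it has a proof with at most one cut. If no definition occurs positively in $\bigwedge\Gamma\Rightarrow\bigvee\Delta$, the rule \textup{(def I)} is not needed.
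\end{theorem}

\begin{proof}
If $(I,\mathcal{H})$ falsifies $\Phi$, then some values of $\bar G$ in $\mathcal{H}$ falsify $\sigma_\Phi(\bar G)$. Reinterpreting $\bar G$ by them gives another Henkin structure and does not affect the conclusion of (def I). So the rule is sound.

Let $F$ be the set of all predicates defined in the sequent. It suffices to construct a Henkin countermodel when $\Gamma,\varepsilon_F\vdash\Delta$ has no cut-free proof. Run the construction of Theorem~\ref{thm:models} with all templates, no cuts, and an additional task (def I) for each definition. The members of the resulting set $\D$ define only predicates in $F$, on which the resulting structure is two-valued. By Lemma~\ref{lem:basic}(a), we may refine that structure to a two-valued structure $I$. Let $\mathcal{H}$ be its class of FO-definable relations.

Every definition in $\Gamma_\omega$ holds in $(I,\mathcal{H})$, by Lemma~\ref{lem:basic}(c). For every definition $\Phi\in\Delta_\omega$, some formula $\sigma_\Phi(\bar G)$ lies in $\Delta_\omega$ and is false in $I$, so $\Phi$ fails in $(I,\mathcal{H})$. By saturation and induction on formulas, $(I,\mathcal{H})$ satisfies all of $\Gamma_\omega$ and nothing in $\Delta_\omega$.

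The tasks respect the polarity of definitions. Under the last hypothesis, no definition therefore enters $\Delta_\omega$, and the argument works without (def I).
\end{proof}

\section{The Infinitary Calculus}\label{sec:infinitary}

The sequents of $\SCinf$ \cite{V} are regular sequents $\Phi,\Gamma\vdash\Delta$ with one definition. The rule (def L) is replaced by a rule (case), with conclusion $\Phi,\Gamma,P(\bar v)\vdash\Delta$. It has a premise $\Phi,\Gamma,\bar v=\bar s,\psi\vdash\Delta$ for each rule $\forall\bar y:P(\bar s)\rul\psi$ of $\Phi$, where $\bar y$ is fresh.

Derivations may be infinite trees. A \emph{trace} follows an FO-formula up a path. It stays on side formulas, follows the rewriting in substitution and ($=$L), and passes from principal formulas to auxiliary formulas on either side of the sequent. Passing from the principal formula of (case) to an auxiliary formula is a \emph{progression}.\footnote{The case in which a principal formula is retained as a side formula is not singled out in the definition of traces in \cite{V}. As in \cite{BS}, a trace may then either stay on it, without progressing, or pass to an auxiliary formula.} A derivation without open leaves is a \emph{proof} if every infinite branch has a tail carrying a trace with infinitely many progressions. The calculus is sound for the well-founded semantics \cite{V}.

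\begin{lemma}\label{lem:wf}
If $\Phi,\Gamma\vdash\Delta$ has no cut-free $\SCinf$-proof, then there is a countable domain-closed context in which the possibly three-valued well-founded model $W$ of $\Phi$ makes all of $\Gamma$ true and all of $\Delta$ false.
\end{lemma}

\begin{proof}
List the tasks of Theorem~\ref{thm:models}, with (case) in place of (def L) and without cuts, each infinitely often. Build a tree as follows, stopping at axioms. At depth $i$, apply the $i$-th task if possible, and a trivial weakening otherwise. This tree is not a proof. So it has an infinite branch $(\Phi,\Gamma_i\vdash\Delta_i)_i$ on which no trace progresses infinitely often. As before, $\Gamma_\omega$ and $\Delta_\omega$ are disjoint and saturated. Take the context of terms modulo $\sim$ in which an atom over a predicate outside $\defp(\Phi)$ is true iff it lies in $\Gamma_\omega$.

\textbf{Ranks.} For $\varphi\in\Gamma_i\cup\Delta_i$, write $(\varphi,i)\succ(\chi,j)$ if some trace leads from $\varphi$ at depth $i$ to $\chi$ at depth $j$ with at least one progression. By the choice of the branch, this relation is well-founded. Let $r(\varphi,i)$ be its ordinal rank function. Ranks do not increase along traces, and they decrease at progressions. All formulas are retained, so $r(\varphi,i)$ is non-increasing in $i$ and reaches a final value $r(\varphi)$.

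Every task recurs after the rank of its principal formula has become final. So saturation holds with auxiliary formulas of rank at most that of the principal formula, and of strictly smaller rank for (case). The tasks for ($=$L) run in both directions, so $r$ is invariant under $\sim$.

For an ordinal $\alpha$, expand the context to $\A_\alpha$ as follows. A defined atom of rank at most $\alpha$ is true if it lies in $\Gamma_\omega$ and false if it lies in $\Delta_\omega$. All other defined atoms are unknown. By induction on formulas,
\begin{equation}\label{eq:ranked}
\text{members of }\Gamma_\omega\text{ (of }\Delta_\omega\text{) of rank at most }\alpha\text{ are true (false) in }\A_\alpha .
\end{equation}
It remains to prove $\A_\alpha\leqp W$, which we do by induction on $\alpha$.

\textbf{True atoms.} Let $P(\bar v)$ be a defined atom that is true in $\A_\alpha$. By saturation under (case), there is a rule instance $P(\bar s)\rul\psi$ with $\bar v\sim\bar s$ whose body lies in $\Gamma_\omega$ and has rank $\beta<\alpha$. By \eqref{eq:ranked} and the induction hypothesis, $\psi$ is true in $W$. So $P(\bar v)\in C_\Phi(W^l,W^u)=W^l$. Hence $\A_\alpha^l\subseteq W^l$.

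\textbf{False atoms.} By saturation under (def R) and \eqref{eq:ranked}, $\Phi$ satisfies (R) in $\A_\alpha$. Therefore
\[
C_\Phi(\A_\alpha^u,W^l)\ \subseteq\ C_\Phi(\A_\alpha^u,\A_\alpha^l)\ \subseteq\ \A_\alpha^u ,
\]
and \eqref{eq:wf} gives $W^u\subseteq\A_\alpha^u$. Thus $\A_\alpha\leqp W$. Taking $\alpha$ large enough in \eqref{eq:ranked} completes the proof.
\end{proof}

\begin{theorem}[Infinitary cut-elimination and cut-restriction]\label{thm:infinitary}
Let $\Phi,\Gamma\vdash\Delta$ be valid under the well-founded semantics, as is every theorem of $\SCinf$.
\begin{enumerate}
\item If $\Phi$ is total, the sequent has a cut-free $\SCinf$-proof. It suffices that $\Phi$ be total in the countable contexts that satisfy the formulas of $\Gamma$ without defined predicates.
\item For arbitrary $\Phi$, the sequent has an $\SCinf$-proof with a single cut, on $\varepsilon_F$, where $F$ is the set of defined predicates that occur negatively in a body.
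\end{enumerate}
\end{theorem}

\begin{proof}
(a) Otherwise, the model $W$ from Lemma~\ref{lem:wf} would be two-valued and would contradict validity.

(b) It suffices to find a cut-free proof of $\Phi,\Gamma,\varepsilon_F\vdash\Delta$. If there is none, Lemma~\ref{lem:wf} gives a well-founded model $W$ that refutes $\Gamma\vdash\Delta$ and is two-valued on $F$. The operator $C_\Phi(\cdot,I)$ depends on $I$ only through the predicates in $F$. Hence $C_\Phi(\cdot,W^l)=C_\Phi(\cdot,W^u)$, and $W^l=W^u$ by \eqref{eq:wf}. This again contradicts validity.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Every theorem of $\SC$ can be proven with one cut, on a formula determined by the theorem. This cut can be dropped exactly when the theorem has no dormant countermodel. In particular, total definitions admit cut-elimination, and they do so in the infinitary calculus as well. Two matters are not addressed by these results:
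\begin{itemize}
\item Our arguments are semantic. They give no reduction procedure on proofs and no explicit bound on the size of the resulting proofs.
\item They do not apply to the cyclic calculus of \cite{V}, since the search tree of Lemma~\ref{lem:wf} need not be regular.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BBK} C. Benzm\"uller, C. E. Brown and M. Kohlhase. Cut-simulation and impredicativity. \emph{Logical Methods in Computer Science} 5(1), 2009.
\bibitem{BS} J. Brotherston and A. Simpson. Sequent calculi for induction and infinite descent. \emph{Journal of Logic and Computation} 21(6), 2011.
\bibitem{Buss} S. R. Buss. An introduction to proof theory. In \emph{Handbook of Proof Theory}. Elsevier, 1998.
\bibitem{DT} M. Denecker and E. Ternovska. A logic of nonmonotone inductive definitions. \emph{ACM Transactions on Computational Logic} 9(2), 2008.
\bibitem{Dung} P. M. Dung. On the relations between stable and well-founded semantics of logic programs. \emph{Theoretical Computer Science} 105(1), 1992.
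\bibitem{Fages} F. Fages. Consistency of Clark's completion and existence of stable models. \emph{Methods of Logic in Computer Science} 1, 1994.
\bibitem{Gue} N. Guermond. Towards weak stratification for logics of definitions. arXiv:2602.03072, 2026.
\bibitem{JS} G. J\"ager and R. F. St\"ark. A proof-theoretic framework for logic programming. In \emph{Handbook of Proof Theory}. Elsevier, 1998.
\bibitem{Kun} K. Kunen. Signed data dependencies in logic programs. \emph{Journal of Logic Programming} 7(3), 1989.
\bibitem{LA} O. Lahav and A. Avron. A unified semantic framework for fully structural propositional sequent systems. \emph{ACM Transactions on Computational Logic} 14(4), 2013.
\bibitem{LT} V. Lifschitz and H. Turner. Splitting a logic program. In \emph{Proceedings of ICLP}, 1994.
\bibitem{OBT} Y. Oda, J. Brotherston and M. Tatsuta. The failure of cut-elimination in cyclic proof for first-order logic with inductive definitions. arXiv:2106.11798, 2021.
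\bibitem{PY} C. H. Papadimitriou and M. Yannakakis. Tie-breaking semantics and structural totality. \emph{Journal of Computer and System Sciences} 54(1), 1997.
\bibitem{Sch} K. Sch\"utte. Syntactical and semantical properties of simple type theory. \emph{Journal of Symbolic Logic} 25(4), 1960.
\bibitem{TM} A. Tiu and A. Momigliano. Cut elimination for a logic with induction and co-induction. arXiv:1009.6171, 2010.
\bibitem{V} R. Van den Eede. An infinitary and a cyclic sequent calculus for non-monotone inductive definitions. arXiv:2609.26337, 2026.
\bibitem{VD} R. Van den Eede and M. Denecker. A sequent calculus for non-monotone inductive definitions. arXiv:2604.19382, 2026.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:stable}}\label{app:stable}

The arguments are those of \cite{LT} for part (a) and of \cite{Kun,Dung,Fages} for part (b), stated for first-order bodies and arbitrary contexts.

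\begin{proof}
(a) Let $I$ be stable for $\Phi_1$ and for $\Phi_2$, and write $C$ for the operator of their union. Then $I$ is a pre-fixpoint of $C(\cdot,I)$, so $K:=\lfp C(\cdot,I)$ is contained in $I$. Let the index $j$ denote restriction to $\defp(\Phi_j)$. The rules of $\Phi_1$ do not mention $\defp(\Phi_2)$. So $K_1$ is a pre-fixpoint of $C_{\Phi_1}(\cdot,I_1)$, which gives $K_1=I_1$. Then $K_2$ is a pre-fixpoint of $C_{\Phi_2}(\cdot,I_2)$ in the context that includes $I_1$, which gives $K_2=I_2$.

(b) Order the strongly connected components of the dependency graph so that each depends only on itself and on earlier ones. By (a), we may treat them one at a time. So assume that the graph is strongly connected.

Every closed walk decomposes into cycles, and hence has an even number of negative edges. Fix a vertex. All walks from it to a given vertex then have the same parity. This partitions the defined predicates into sets $X_0$ and $X_1$, with positive edges inside the parts and negative edges between them.

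Let the index $j$ now denote restriction to $X_j$. The $X_0$-part of $C_\Phi(K,I)$ depends only on $K_0$ and $I_1$, and the $X_1$-part only on $K_1$ and $I_0$. Hence
\[
\lfp C_\Phi(\cdot,I)=S_0(I_1)\cup S_1(I_0)
\]
for antimonotone maps $S_0$ and $S_1$. The monotone map $S_0\circ S_1$ has a fixpoint $I_0$ by the Knaster--Tarski theorem. Then $I_0\cup S_1(I_0)$ is a stable model.
\end{proof}

\end{document}
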